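\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\CA}{\mathcal{C}}
\newcommand{\GA}{\mathcal{G}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oGA}{\overline{\mathcal{G}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\li}{\varprojlim}

\title{The profinite completion of an infinite graph of groups via the Stone--\v{C}ech compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
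\maketitle

\begin{abstract}
Let $(\GA,\G)$ be a graph of groups whose fundamental group $G$ is residually $\CA$. Answering a question of Ribes, Aguiar and Zalesskii showed that the pro-$\CA$ completion $\hG$ is the fundamental group of a profinite graph of groups whose underlying graph contains $\G$ densely, and that the standard tree of $G$ embeds densely in that of $\hG$ when the vertex and edge groups are closed. We give a short proof. The profinite graph is the Stone--\v{C}ech compactification $\beta\G$, the sheaf of groups is the closure of $\GA$ in $\hG\times\beta\G$, and the universal property of the fundamental group follows by continuity. The graph of groups need not be reduced.
\end{abstract}

\section{Introduction}

Bass--Serre theory \cite{Serre} describes a group acting on a tree as the fundamental group of a graph of groups. Its profinite counterpart goes back to Gildenhuys and Ribes \cite{GR} and to Zalesskii and Mel'nikov \cite{Z,ZM}, and is the subject of the book \cite{Ribes}. Many applications to abstract groups rest on passing from one theory to the other. For a finite graph $\G$ this is easy: one replaces the vertex and edge groups by their closures in the completion of $G=\pi_1(\GA,\G)$ and keeps the graph. An infinite graph has to be compactified first, and Ribes asked whether this can be done for graphs of finite groups \cite[Open Question 6.7.1]{Ribes}.

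Aguiar and Zalesskii \cite{AZ} gave a positive answer. The aim of this paper is to give a simpler proof of their result. We state it first for finite groups. Here $\CA$ is a class of finite groups closed under subgroups, quotients and extensions, and $\hG$ is the pro-$\CA$ completion of $G$.

\begin{theorem}\label{finite}
Suppose that $(\GA,\G)$ is a graph of finite groups and that $G=\pi_1(\GA,\G)$ is residually $\CA$. There is a profinite graph of pro-$\CA$ groups $(\oGA,\oG)$, with $\G$ a dense subgraph of $\oG$ and $\oGA(m)=\GA(m)$ for $m\in\G$, that has the following properties.
\begin{enumerate}[(a)]
\item $\Pi_1^{\CA}(\oGA,\oG)=\hG$.
\item There is a $G$-equivariant embedding, with dense image, of the standard tree $S^{abs}(\GA,\G)$ in the standard pro-$\CA$ tree $S^{\CA}(\oGA,\oG)$.
\item All the groups $\oGA(x)$, $x\in\oG$, are finite whenever some profinite graph of finite groups satisfies (a) and (b). They have order at most $n$ if all the $\GA(m)$ do.
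\end{enumerate}
\end{theorem}

Part (c) needs a comment. In \cite[Theorem 1]{AZ} the object $(\oGA,\oG)$ is called a profinite graph of finite groups, with no hypothesis on the orders of the $\GA(m)$. If this is read as including the groups over the new points of $\oG$, it is false in general (Remark \ref{example}). Part (c) gives that reading in every case in which it is true. This includes all free-by-$\CA$ groups, whose finite subgroups have bounded order.

The main theorem of \cite{AZ} allows arbitrary vertex and edge groups. It appears there as Theorem 3, with the additional assumption that $(\GA,\G)$ is reduced.

\begin{theorem}\label{main}
Suppose that $(\GA,\G)$ is a graph of groups and that $G=\pi_1(\GA,\G)$ is residually $\CA$. There is a profinite graph of pro-$\CA$ groups $(\oGA,\oG)$ with the following properties.
\begin{enumerate}[(a)]
\item $\G$ is a dense subgraph of $\oG$.
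\item For $m\in\G$, the group $\oGA(m)$ is the closure of $\GA(m)$ in $\hG$.
\item $\Pi_1^{\CA}(\oGA,\oG)=\hG$, and $(\oGA,\oG)$ is injective.
\item If every $\GA(m)$ is closed in the pro-$\CA$ topology of $G$, then there is a $G$-equivariant embedding of $S^{abs}(\GA,\G)$ in $S^{\CA}(\oGA,\oG)$ with dense image.
\end{enumerate}
\end{theorem}

The proof in \cite{AZ}, the only earlier one known to us, builds $(\oGA,\oG)$ as an inverse limit of finite graphs of finite groups. To compute the fundamental group of the limit, the authors prove a decomposition theorem for profinite graphs of groups, introduce a profinite fundamental group at a base point, and compare it with the usual one \cite[Proposition 2.15 and Section 3]{AZ}. They then use reducedness to show that $\G$ embeds in $\oG$.

None of these steps is needed if one chooses a different compactification. We regard $\GA$ as a subset of $G\times\G$ and put
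\[
\oG=\beta\G,\qquad \oGA=\text{the closure of $\GA$ in }\hG\times\beta\G .
\]
The graph $\oG$ does not depend on the groups and contains $\G$ from the outset. Every map from $\G$ to a compact space extends to $\oG$, so the stable letters extend, and so does a lift of $\G$ to a covering. The usual definition of the fundamental group can then be checked directly. We use no result of \cite{AZ}.

The ingredients are familiar. It is folklore that the completion of the abstract free group on a set $X$ is the free pro-$\CA$ group on the space $\beta X$; this is essentially the case of one vertex and trivial groups. Treating a family of subgroups as a closed subset of the product of a group and a space comes from the theory of free profinite products \cite{Haran,Melnikov}, \cite[Section 5.2]{Ribes}, and is also used in \cite[Proposition 2.15]{AZ}. The covering in Section 3 is built by the usual construction from labels on edges. Completions of abstract graphs with respect to families of finite quotients are studied in \cite{ACD}.

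Section 2 collects the definitions. In Section 3 we find the universal covering of $\beta\G$, and in Section 4 we prove Theorem \ref{main} and deduce Theorem \ref{finite}. Section 5 is not needed for either theorem; it recovers the inverse limit decomposition of \cite[Theorem 4.1(d)]{AZ}. We do not revisit the applications to normalisers and subgroup conjugacy separability given in \cite{AZ}.

\section*{Notation}

Our terminology is that of \cite{Ribes}. The pro-$\CA$ completion of an abstract group $A$ is written $\widehat A$. Every homomorphism from $A$ to a pro-$\CA$ group extends uniquely to a continuous homomorphism on $\widehat A$. A residually $\CA$ group $A$ is viewed as a subgroup of $\widehat A$, which induces on it the pro-$\CA$ topology. The letter $U$ always denotes an open normal subgroup of $\hG$.

For a set $X$, the Stone--\v{C}ech compactification $\beta X$ is the profinite space of ultrafilters on $X$ (see \cite[Chapter 3]{HS}). It contains $X$ as a dense subset. The closure of $B\subseteq X$ is $\overline B=\{x\in\beta X\mid B\in x\}$, and these sets form a basis of the topology. Every map from $X$ to a compact Hausdorff space has a unique continuous extension to $\beta X$. The words `by density' refer to the fact that continuous maps to a Hausdorff space which agree on a dense subset are equal.

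\section{Preliminaries}

\begin{df}[Graphs]
A graph is a set $\D$ with a nonempty subset $V(\D)$ of vertices and two retractions $d_0,d_1:\D\to V(\D)$. The other elements of $\D$ are its edges. It is profinite if $\D$ is a profinite space, $V(\D)$ is closed and $d_0,d_1$ are continuous. A morphism is a (continuous) map commuting with $d_0$ and $d_1$. A profinite graph is connected if all its finite quotient graphs are connected.
\end{df}

A profinite graph with a dense connected abstract subgraph is connected, because that subgraph maps onto every finite quotient. If $\D$ is connected, then a continuous map $c$ from $\D$ to a profinite space with $cd_0=c=cd_1$ is constant, because its image is a quotient graph without edges.

\begin{df}[Coverings]\label{covering}
If a pro-$\CA$ group $P$ acts continuously and freely on a profinite graph $\Sigma$, then $\zeta:\Sigma\to\D=P\backslash\Sigma$ is a Galois $\CA$-covering. It is universal if $\Sigma$ is connected and has no non-trivial connected Galois $\CA$-covering; then $\pi_1^{\CA}(\D)=P$. Every connected profinite graph has a universal Galois $\CA$-covering, unique up to isomorphism (\cite{Z}, \cite[Chapter 3, in particular Theorem 3.7.1]{Ribes}).

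A $0$-section is a continuous map $j:\D\to\Sigma$ with $\zeta j=\mathrm{id}$ and $d_0j=jd_0$. It determines a map $\chi:\D\to P$ by $d_1j(x)=\chi(x)\,j(d_1x)$.
\end{df}

\begin{df}[Graphs of groups]
A profinite graph of pro-$\CA$ groups $(\HA,\D)$ consists of a connected profinite graph $\D$, a sheaf $\HA$ over $\D$, and boundary maps $\partial_0,\partial_1$. The sheaf is a profinite space with a continuous surjection $\HA\to\D$ whose fibres $\HA(x)$ are pro-$\CA$ groups, such that $(y,z)\mapsto yz^{-1}$ is continuous on pairs lying in a common fibre. The maps $\partial_i:\HA\to\HA$ are continuous, restrict to monomorphisms $\HA(x)\to\HA(d_ix)$, and are the identity over vertices. Omitting the topology gives the notion of an abstract graph of groups.
\end{df}

\begin{df}[The pro-$\CA$ fundamental group]\label{fundamental}
Fix a $0$-section of the universal covering of $\D$, with associated map $\chi$. A specialisation of $(\HA,\D)$ in a pro-$\CA$ group $H$ is a pair $(\lambda,\lambda')$, where $\lambda:\HA\to H$ is continuous and a homomorphism on each fibre, $\lambda':\pi_1^{\CA}(\D)\to H$ is a continuous homomorphism, and
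\begin{equation}\label{spec}
\lambda(y)=\lambda(\partial_0y)=\lambda'(\chi(x))\,\lambda(\partial_1y)\,\lambda'(\chi(x))^{-1}
\qquad(x\in\D,\ y\in\HA(x)).
\end{equation}
The fundamental group $\Pi=\Pi_1^{\CA}(\HA,\D)$ is a pro-$\CA$ group with a specialisation $(\nu,\nu')$ that is universal: for every specialisation $(\lambda,\lambda')$ in $H$ there is a unique continuous homomorphism $\delta:\Pi\to H$ with $\delta\nu=\lambda$ and $\delta\nu'=\lambda'$. One calls $(\HA,\D)$ injective if $\nu$ is injective on each fibre.
\end{df}

\begin{df}[The standard pro-$\CA$ tree]\label{standard}
The graph $S^{\CA}(\HA,\D)$ is the quotient space of $\Pi\times\D$ whose points are the sets $[g,x]=g\,\nu(\HA(x))\times\{x\}$. Its vertices are the $[g,x]$ with $x\in V(\D)$, and
\[
d_0[g,x]=[g,d_0x],\qquad d_1[g,x]=[g\,\nu'(\chi(x)),d_1x].
\]
The group $\Pi$ acts on it continuously by left multiplication.
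\end{df}

Up to isomorphism, $\Pi$ and $S^{\CA}(\HA,\D)$ do not depend on the $0$-section, and the latter is a pro-$\CA$ tree \cite[Theorems 6.2.4 and 6.3.3, Corollary 6.3.6]{Ribes}.

\begin{df}[The abstract fundamental group and standard tree]\label{abstract}
Let $(\GA,\G)$ be an abstract graph of groups and $T$ a maximal subtree of $\G$. The group $G=\pi_1(\GA,\G)$ is generated by the vertex groups and by letters $t_m$, $m\in\G$, subject to
\[
t_m=1\quad(m\in T),\qquad \partial_0y=t_m(\partial_1y)t_m^{-1}\quad(y\in\GA(m)).
\]
The vertex groups embed in $G$ \cite[Section I.5.2]{Serre}, and we identify $\GA(m)$ with its image under $\partial_0$. Thus $\GA=\{(g,m)\mid g\in\GA(m)\}\subseteq G\times\G$ and
\begin{equation}\label{boundary}
\partial_0(g,m)=(g,d_0m),\qquad \partial_1(g,m)=(t_m^{-1}gt_m,d_1m).
\end{equation}
The standard tree $S^{abs}(\GA,\G)$ consists of the sets $[g,m]^{abs}=g\GA(m)\times\{m\}$, where $g\in G$ and $m\in\G$, with $d_0[g,m]^{abs}=[g,d_0m]^{abs}$ and $d_1[g,m]^{abs}=[gt_m,d_1m]^{abs}$.
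\end{df}

\section{The universal covering of the compactified graph}

From now on $(\GA,\G)$, $T$ and $G$ are as in Definition \ref{abstract}, and $G$ is residually $\CA$. Killing the vertex groups shows that the subgroup $F$ generated by the $t_m$ is a retract of $G$ and is free on $\{t_e\mid e\in\G\setminus T\}$. Hence $\hF$ is the closure of $F$ in $\hG$.

Put $\oG=\beta\G$, let $V(\oG)$ be the closure of $V(\G)$, and extend $d_0,d_1$ to continuous maps $\oG\to V(\oG)$. They are retractions by density. So $\oG$ is a profinite graph containing $\G$ as a dense subgraph, and in particular it is connected. Extend $m\mapsto t_m$ to a continuous map
\[
\oG\longrightarrow\hF,\qquad x\longmapsto t_x .
\]
By density, $t_x=1$ for $x\in V(\oG)$. Therefore $Y=\hF\times\oG$ is a profinite graph with vertex set $\hF\times V(\oG)$ and incidence maps
\[
d_0(f,x)=(f,d_0x),\qquad d_1(f,x)=(ft_x,d_1x).
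\]
The group $\hF$ acts freely on $Y$ by left multiplication, with quotient $\oG$.

\begin{prop}\label{cover}
The projection $Y\to\oG$ is the universal Galois $\CA$-covering. Thus $\pi_1^{\CA}(\oG)=\hF$, and the $0$-section $j(x)=(1,x)$ has $\chi(x)=t_x$.
\end{prop}

\begin{proof}
The dense subgraph $F\times\G$ of $Y$ is connected, since an edge $(f,e)$ with $e\notin T$ joins the tree $\{f\}\times T$ to the tree $\{ft_e\}\times T$. So $Y$ is connected.

Let $\zeta:\Sigma\to\oG$ be the universal Galois $\CA$-covering and $P$ its group. Lift $T$ edge by edge to a morphism $s:T\to\Sigma$. For $e\in\G\setminus T$, let $s(e)$ be the lift of $e$ that starts at $s(d_0e)$, and define $p_e\in P$ by $d_1s(e)=p_e\,s(d_1e)$. Extend $s$ to a continuous map $\oG\to\Sigma$, and $t_e\mapsto p_e$ to a continuous homomorphism $\varphi:\hF\to P$. The identities
\begin{equation}\label{lift}
\zeta s(x)=x,\qquad d_0s(x)=s(d_0x),\qquad d_1s(x)=\varphi(t_x)\,s(d_1x)
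\end{equation}
hold on $\G$, hence on $\oG$ by density. The first shows that $(p,x)\mapsto p\,s(x)$ is a continuous bijection $P\times\oG\to\Sigma$, hence a homeomorphism. The other two show that
\[
\alpha:Y\longrightarrow\Sigma,\qquad \alpha(f,x)=\varphi(f)\,s(x),
\]
is a morphism of graphs over $\oG$. It remains to see that $\varphi$ is bijective.

By \eqref{lift}, the continuous surjection $\Sigma\to P/\varphi(\hF)$ given by $p\,s(x)\mapsto p\,\varphi(\hF)$ is invariant under $d_0$ and $d_1$. As $\Sigma$ is connected, this map is constant, so $\varphi$ is onto. Hence $\alpha$ is the quotient map by $\ker\varphi$, and so it is a connected Galois $\CA$-covering of $\Sigma$. Since $\zeta$ is universal, $\ker\varphi=1$.

Finally, $d_1j(x)=(t_x,d_1x)=t_x\,j(d_1x)$.
\end{proof}

\section{The fundamental group and standard tree of the closure}

Let $\oGA$ be the closure of $\GA$ in $\hG\times\oG$. We identify its fibre over $x\in\oG$ with the closed subset $\oGA(x)=\{g\in\hG\mid (g,x)\in\oGA\}$ of $\hG$.

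\begin{lemma}\label{fibres}
Each $\oGA(x)$ is a subgroup of $\hG$. For $m\in\G$, the group $\oGA(m)$ is the closure of $\GA(m)$.
\end{lemma}

\begin{proof}
Put $A(g,U)=\{m\in\G\mid g\in\GA(m)U\}$. A basic neighbourhood $gU\times\overline B$ of $(g,x)$, where $B\in x$, meets $\GA$ exactly when $B$ meets $A(g,U)$. A set meets every member of an ultrafilter exactly when it belongs to it. Therefore
\begin{equation}\label{ultra}
g\in\oGA(x)\iff A(g,U)\in x\ \text{ for every }U.
\end{equation}
Since $A(1,U)=\G$ and $A(g,U)\cap A(h,U)\subseteq A(gh^{-1},U)$, the fibre $\oGA(x)$ is a subgroup. For the principal ultrafilter at $m$, \eqref{ultra} reads $\oGA(m)=\bigcap_U\GA(m)U$, which is the closure of $\GA(m)$.
\end{proof}

So $\oGA$ is a sheaf of pro-$\CA$ groups over $\oG$, its group operations being those of $\hG$. The formulas \eqref{boundary}, with $m$ replaced by $x\in\oG$, define continuous maps $\partial_0,\partial_1$ of $\hG\times\oG$ into itself. These preserve $\GA$, and hence they preserve $\oGA$. On the fibre over $x$ they are an inclusion and a conjugation by $t_x$, so they are monomorphisms, and both are the identity if $x$ is a vertex. Thus $(\oGA,\oG)$ is a profinite graph of pro-$\CA$ groups satisfying parts (a) and (b) of Theorem \ref{main}. The next two results give parts (c) and (d).

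\begin{theo}\label{group}
We have $\Pi_1^{\CA}(\oGA,\oG)=\hG$, with universal specialisation given by $\nu(g,x)=g$ and the inclusion $\nu':\hF\to\hG$. In particular, $(\oGA,\oG)$ is injective.
\end{theo}

\begin{proof}
We use the $0$-section of Proposition \ref{cover}, so that $\chi(x)=t_x$. The pair $(\nu,\nu')$ satisfies \eqref{spec} by the definition of $\partial_0$ and $\partial_1$.

Let $(\lambda,\lambda')$ be a specialisation of $(\oGA,\oG)$ in a pro-$\CA$ group $H$. For $x\in\G$, the equations \eqref{spec} say that the assignments
\[
g\mapsto\lambda(g,m)\quad(g\in\GA(m)),\qquad t_m\mapsto\lambda'(t_m)
\]
respect the identifications and defining relations of $G$. So they define a homomorphism $G\to H$, which extends to a continuous homomorphism $\delta:\hG\to H$. Now $\delta\nu=\lambda$ on $\GA$ and $\delta\nu'=\lambda'$ on $F$. By density these equations hold on $\oGA$ and on $\hF$. They determine $\delta$, since the $\GA(m)$ and $F$ generate the dense subgroup $G$.
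\end{proof}

\begin{theo}\label{tree}
The map
\[
\iota:S^{abs}(\GA,\G)\longrightarrow S^{\CA}(\oGA,\oG),\qquad [g,m]^{abs}\longmapsto[g,m],
\]
is a $G$-equivariant morphism of graphs with dense image. It is an embedding if and only if every $\GA(m)$ is closed in the pro-$\CA$ topology of $G$.
\end{theo}

\begin{proof}
The map is well defined because $\GA(m)\le\oGA(m)$. Since $\nu'(\chi(m))=t_m$, the incidence maps and the action of $G$ are given by the same formulas on both sides. The image is dense because $G\times\G$ is dense in $\hG\times\oG$. Finally, $\iota$ is injective if and only if $G\cap\oGA(m)=\GA(m)$ for all $m\in\G$. By Lemma \ref{fibres}, this says that each $\GA(m)$ is closed in $G$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{finite}]
Finite subgroups of $G$ are closed in $\hG$, so everything except (c) is contained in Theorem \ref{main}.

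Suppose that some profinite graph of finite groups satisfies (a) and (b), and let $S'$ be its standard tree. Then $\hG$ acts on $S'$ with finite stabilisers. For $m\in\G$ let $\sigma(m)$ be the image of $[1,m]^{abs}$ in $S'$, and extend $\sigma$ continuously to $\oG$. The closed set $\{(g,x)\mid g\,\sigma(x)=\sigma(x)\}$ contains $\GA$, hence $\oGA$. So $\oGA(x)$ stabilises $\sigma(x)$ and is finite.

Next suppose that $\oGA(x)$ contains distinct elements $g_0,\dots,g_n$, and choose $U$ so that they remain distinct modulo $U$. By \eqref{ultra} the sets $A(g_i,U)$ have a common element $m$. Then $\GA(m)$ meets all the cosets $g_iU$, so $|\GA(m)|>n$.
\end{proof}

\begin{obs}\label{example}
Infinite fibres cannot always be avoided. Let $p$ be a prime with $\mathbb Z/p\in\CA$. Let $\G$ be a ray with vertices $v_1,v_2,\dots$, let $\GA(v_n)=\langle a_n\rangle$ have order $p^n$, and let the edge groups be trivial. This graph of groups is reduced, and $G$ is the free product of the $\langle a_n\rangle$. It is residually $\CA$, because every non-trivial element survives in a free product of finitely many of the factors, and such a product is an extension of a free group by a finite $p$-group.

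Let $(a,x)\in\oGA$ be a cluster point of the sequence $(a_n,v_n)$. For each $k$ there is a continuous homomorphism $\hG\to\mathbb Z/p^k$ sending $a_n$ to $0$ for $n<k$ and to $1$ for $n\ge k$. It sends $a$ to $1$. So $a$ has infinite order and $\oGA(x)$ is infinite. By Theorem \ref{finite}(c), no profinite graph of finite groups satisfies (a) and (b) of that theorem for this $G$.
\end{obs}

\section{Decomposition as an inverse limit}

The decomposition that is the starting point of \cite{AZ} can be derived afterwards. We use the following facts from \cite[Section I.5.1]{Serre}. The path group of an abstract graph of groups is generated by the vertex groups and the edges, with relations $\partial_0y=e(\partial_1y)e^{-1}$. The products $g_0e_1^{\pm1}g_1\cdots e_n^{\pm1}g_n$ read along closed paths at a vertex $v$ form a subgroup, the fundamental group at $v$, which is a retract of the path group. If $\gamma_w$ is the path in $T$ from $v$ to $w$, then $G$ is identified with $\pi_1(\GA,\G,v)$ by
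\[
g\mapsto\gamma_wg\gamma_w^{-1}\quad(g\in\GA(w)),\qquad t_e\mapsto\gamma_{d_0e}\,e\,\gamma_{d_1e}^{-1}.
\]

\begin{prop}
The graph of groups $(\oGA,\oG)$ is a surjective inverse limit of finite graphs of $\CA$-groups $(\GA_i,\G_i)$ such that $\hG=\li\widehat{G_i}$, where $G_i=\pi_1(\GA_i,\G_i,v_i)$ and $v_i$ is the image of $v$.
\end{prop}

\begin{proof}
We consider only quotients of $\G$ in which edges go to edges. Any map $c$ from $\G$ to a finite set factors through a finite such quotient: identify two vertices, or two edges, when $(c,cd_0,cd_1)$ takes the same value on them. Hence the pairs $i=(U,\G_i)$, where $\G_i$ is a finite quotient through which $m\mapsto(\GA(m)U,\,t_mU)$ factors, are directed under refinement, and $\hG\times\oG=\li(\hG/U\times\G_i)$. Let $\GA_i$ be the image of $\GA$ in $\hG/U\times\G_i$. Its fibres are the groups $\GA(m)U/U$, and \eqref{boundary} makes it a graph of groups. The closure of a subset of an inverse limit of finite sets is the inverse limit of its images, so $\oGA=\li\GA_i$.

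Let $\alpha_i:G\to G_i$ and $\alpha_{ki}:G_k\to G_i$, for $k\ge i$, be the homomorphisms induced by the projections. Define $\rho_i:G_i\to\hG/U$ on the path group by including the vertex groups and sending the image of an edge $e$ to $t_eU$. Then $\rho_i\alpha_i$ is the natural map $G\to\hG/U$. Passing to the limit $L=\li\widehat{G_i}$ gives $\alpha:\hG\to L$ and $\rho:L\to\hG$ with $\rho\alpha=\mathrm{id}$.

To see that $\alpha\rho=\mathrm{id}$, take a homomorphism $\theta:G_i\to K\in\CA$ and let $\psi:\hG\to K$ extend $\theta\alpha_i$. Extend $\theta$ to the path group of $(\GA_i,\G_i)$ by a retraction, and write $\theta$ also for its pull-back to the path group of $(\GA,\G)$. With $c(w)=\theta(\gamma_w)$ we have
\[
\psi(g)=c(w)\,\theta(g)\,c(w)^{-1}\quad(g\in\GA(w)),\qquad
\psi(t_e)=c(d_0e)\,\theta(e)\,c(d_1e)^{-1}.
\]
Choose $k=(U',\G_k)\ge i$ so that $U'\le\ker\psi$ and $c$ factors through $V(\G_k)$. When these equations are multiplied along a closed path at $v_k$, the values of $c$ cancel, since $c(v)=1$. Hence $\psi\rho_k=\theta\alpha_{ki}$ on $G_k$. This means that the homomorphism $L\to K$ induced by $\theta$ is unchanged by composition with $\alpha\rho$. Such homomorphisms separate the points of $L$, so $\alpha\rho=\mathrm{id}$.
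\end{proof}

\end{document}
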